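\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\gep}{\varepsilon}

\begin{document}

\title[Divergence in the massive Schwinger model]{The divergence of perturbation theory\\ in the massive Schwinger model}
\author{Claude}
\date{Autonomous unpublished manuscript}

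\begin{abstract}
We study the weak coupling expansion of two-dimensional quantum electrodynamics with fermions of mass $m>0$, in the continuum and in infinite volume. Dyson predicted in 1952 that expansions of this kind diverge, because the vacuum is unstable when the square of the charge is negative. We prove this for the vacuum energy density, with any number of flavors, and we find the exact rate: the coefficients eventually alternate in sign and the $n$-th one has modulus $n!\,(2\pi m^2+o(1))^{-n}$. We also show that the constant $2\pi m^2$ is determined by the zeros of the fermion determinant that lie closest to the origin in the complex charge plane. The proof combines the positivity provided by bosonization with trace ideal estimates, the isoperimetric inequality and a semiclassical analysis of radial fields.

\bigskip

\noindent\emph{AMS subject classification (2020 MSC)}: 81T08, 81T15, 81V10, 60F10, 47B10.
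\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The massive Schwinger model: the framework}
Consider $N\ge 1$ Dirac fermions of mass $m>0$ in the Euclidean plane, coupled to an abelian gauge field $A$. The formal action, at zero vacuum angle, is
\begin{equation}\label{eq:action}
\int_{\bbR^2}\Big(\frac12(\curl A)^2+\sum_{k=1}^N\overline\psi_k\big(\slashed\partial+i\sqrt\lambda\,\slashed A+m\big)\psi_k\Big)\dd x\,.
\end{equation}
Here $\lambda$ is the square of the charge, $\curl A=\partial_1A_2-\partial_2A_1$, and $\slashed A=A_1\sigma_1+A_2\sigma_2$ with $\sigma_1,\sigma_2$ the Pauli matrices. We refer to \cite{CJS,Coleman} for the physics of the model and to \cite{FS,Seiler} for its constructive theory. We choose units in which $m=1$, and we restore $m$ only in Section~\ref{sec:dyson} and Section~\ref{sec:zeros}.

Integrating out the fermions produces a determinant, whose standard definition \cite{Seiler} we now recall. Write
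\[
S:=(\slashed\partial+1)^{-1}=WUW\,,\qquad W:=(1-\Delta)^{-1/4}\,,
\]
so that $U$ is a unitary Fourier multiplier on $L^2(\bbR^2;\bbC^2)$. For a real vector field $A$ set $M(A):=W\slashed AW$ and $K(A):=UM(A)$. The operator norm and the fourth Schatten norm satisfy
\begin{equation}\label{eq:KSS}
\Vert M(A)\Vert\le\Vert A\Vert_\infty\qquad\text{and}\qquad\Vert M(A)\Vert_4\le C\Vert A\Vert_4\,,
\end{equation}
where the second bound follows from the Kato--Seiler--Simon inequality \cite[Th.~4.1]{Simon}.

A \emph{potential} of a real function $f\in L^2(\bbR^2)$ is a field $A\in L^4(\bbR^2;\bbR^2)$ with $\curl A=f$. Every bounded $f$ with compact support has one, namely the Coulomb potential $f*x^\perp/(2\pi|x|^2)$. The renormalized fermion determinant is the entire function of $t$ given by
\begin{equation}\label{eq:D}
D(tf):=\exp\Big(\frac{t^2}2(f,\Pi f)\Big)\,{\det}_4\big(1+tK(A)\big)^N\,.
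\end{equation}
Here $\det_4$ is the Fredholm determinant with the first three traces removed \cite[Ch.~9]{Simon}, and the vacuum polarization $\Pi$ is the Fourier multiplier
\begin{equation}\label{eq:Pi}
\widehat\Pi(p):=\frac N\pi\int_0^1\frac{u(1-u)}{1+u(1-u)|p|^2}\dd u\,.
\end{equation}
The value of \eqref{eq:D} does not depend on the choice of the potential (see Lemma~\ref{th:laplace}). The action \eqref{eq:action} corresponds to $t=i\sqrt\lambda$.

\subsection{The perturbation series}
Under the Maxwell term in \eqref{eq:action}, $\curl A$ is a white noise. We introduce a volume cutoff $\Lambda=[-L,L]^2$, with $L$ an integer, and an ultraviolet cutoff $\eta\in\{1,\frac12,\frac14,\ldots\}$. Let $\xi_{\Lambda,\eta}$ be the standard Gaussian vector of the finite dimensional subspace of $L^2$ formed by the functions that vanish outside $\Lambda$ and are constant on dyadic squares of side $\eta$. The partition function is
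\[
Z_{\Lambda,\eta}(\lambda):=\bbE\, D\big(i\sqrt\lambda\,\xi_{\Lambda,\eta}\big)\,.
\]

\begin{proposition}\label{th:exist}
$Z_{\Lambda,\eta}$ is positive and $C^\infty$ on $[0,\infty)$, and for every $n\ge2$ the limit
\begin{equation}\label{eq:an}
a_n:=-\lim_{L\to\infty}\lim_{\eta\to0}\frac1{|\Lambda|\,n!}\,\partial_\lambda^n\log Z_{\Lambda,\eta}(\lambda)\Big|_{\lambda=0}
\end{equation}
exists.
\end{proposition}

The formal series $\sum_{n\ge2}a_n\lambda^n$ is the perturbation series of the vacuum energy density. The term $n=1$ is a logarithmically divergent additive constant, and it is subtracted as usual.

\begin{rem}
The proof identifies $a_n$ with the sum of the connected vacuum diagrams with $n$ photon lines: see \eqref{eq:LS}. By scaling, the coefficient for a general mass is $a_n(m)=m^{2-2n}a_n$.
\end{rem}

\subsection{Dyson's argument and the large orders}\label{sec:dyson}
Dyson \cite{Dyson} observed that like charges attract when $\lambda<0$. The energy can then be lowered without bound by creating many pairs and gathering the charges of each sign. He concluded, tentatively, that the power series of electrodynamics have zero radius of convergence. This is not a proof, since an instability for $\lambda<0$ says nothing by itself about the Taylor coefficients at $\lambda=0^+$.

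For bosonic theories divergence is known. It was proved by Jaffe in two dimensions \cite{Jaffe} and by de Calan and Rivasseau for $\varphi^4_3$ \cite{dCR}, and the exact rates for $\varphi^4_2$ and $\varphi^4_3$ are in \cite{Breen,MR}. Jaffe's argument uses the fact that the diagrams of a given order have the same sign. In electrodynamics they do not, and both Fermi statistics and gauge invariance cause large cancellations. Formal saddle point estimates were obtained in \cite{IPZ,BIZP}, and the two-dimensional theory was proposed in \cite{HMS} as a testing ground for such predictions; see \cite{HRS} for a survey. We know of no published proof of divergence for the massive Schwinger model. Our main result is the following.

\begin{theorem}\label{th:main}
Let $N\ge1$ and $m>0$. Then $(-1)^{n-1}a_n(m)>0$ for all sufficiently large $n$, and
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\left(\frac{|a_n(m)|}{n!}\right)^{1/n}=\frac1{2\pi m^2}\,.
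\end{equation}
In particular the perturbation series has zero radius of convergence.
\end{theorem}

It follows that the Borel transform $\sum_na_n(m)t^n/n!$ has radius of convergence $2\pi m^2$. By Pringsheim's theorem it is singular at $t=-2\pi m^2$. The same conclusions hold for the series $\sum_n\partial_ma_n(m)\lambda^n$ of the chiral condensate.

The constant agrees with the semiclassical picture of pair creation \cite{Schwinger,AAM,BT}. For $\lambda<0$, a circular fermion loop of radius $R$ encloses a unit of electric flux and has action $2\pi mR-\frac12|\lambda|\pi R^2$. The maximum over $R$ is $2\pi m^2/|\lambda|$.

\subsection{The zeros of the fermion determinant}\label{sec:zeros}
The analysis of \cite{IPZ} links the large orders to solutions of the Dirac equation with a complex charge, that is, to the zeros of $t\mapsto D(tf)$. These zeros are also discussed in \cite{Fry}. We determine how close to the origin they can be, and we find again the constant in \eqref{eq:main}.

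\begin{proposition}\label{th:zeros}
For mass $m$ we have
\[
\inf\Big\{\tfrac12|t|^2\Vert f\Vert_2^2\,:\ f\in C_c^\infty(\bbR^2;\bbR),\ t\in\bbC,\ D(tf)=0\Big\}=2\pi m^2\,.
\]
\end{proposition}

Thus a complex zero enters the disk $|t|^2\le|\lambda|$ only for fields of Maxwell action at least $2\pi m^2/|\lambda|$. Such fields are exponentially rare, but they occur for every $\lambda\neq0$. This is the mechanism of Griffiths singularities \cite{Griffiths}. It is also close to the droplet singularity of Langer \cite{Langer}, which Isakov \cite{Isakov} proved for the low temperature Ising model.

\subsection{On the method, the plan of the paper, and further questions}

\subsubsection{The strategy}
Our main external input is the bosonization theorem of Bauerschmidt and Webb \cite{BW}. It shows that $D$ is the Laplace transform of a random distribution $Q$, the electric field generated by the free fermions. Then $(-1)^{n-1}2^nn!\,a_n$ is the $n$-th cumulant per unit area of the renormalized energy $\int Q^2$.

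We first compute the $n$-th \emph{moment} of this energy in a box of side slightly larger than $n$. The upper bound comes from the isoperimetric inequality, which gives a zero-free region for $D$. The lower bound comes from radial fields just outside that region. These produce droplets whose radius and charge are both of order $\sqrt n$, in line with Dyson's picture.

Such a box is small enough that a single droplet dominates the moment, and this lets us pass from moments to cumulants. It is also larger than the range of the $n$-th cumulant. It remains to exclude that the growth comes from the boundary of the box, and we do so with an approximate monotonicity in the volume cutoff.

\subsubsection{Plan of the paper}
Section~\ref{sec:det} collects the estimates on the determinant. Section~\ref{sec:energy} constructs the energy and proves Proposition~\ref{th:exist}. Section~\ref{sec:radial} treats radial fields and proves Proposition~\ref{th:zeros}. Section~\ref{sec:sharp} contains the finite volume asymptotics, and Theorem~\ref{th:main} is proved in Section~\ref{sec:bulk}. Two Gaussian estimates are deferred to Appendix~\ref{sec:app}.

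\subsubsection{Further questions}
\begin{itemize}
\item We identify $a_n$ only up to a factor $e^{o(n)}$, and we do not address Borel summability.
\item The loop picture suggests that a vacuum angle $\theta\in(-\pi,\pi)$ multiplies the limit \eqref{eq:main} by $1+|\theta|/\pi$. Our proof does not cover $\theta\ne0$.
\item Positivity requires $N$ to be a positive integer, so we obtain nothing on the quenched series considered in \cite{HMS}. The argument is also specific to two dimensions.
\end{itemize}

\subsubsection{Notation}
We write $\bE$ for the expectation over $Q$, and $\bbE$ for the expectation over independent Gaussian variables. Joint cumulants under $\bE$ are denoted by $\kappa(\cdot,\ldots,\cdot)$, and $\kappa_n(X)$ is the $n$-th cumulant of $X$. The symbol $\Vert\cdot\Vert_p$ is the $L^p$ norm of a function or of a random variable, and the Schatten norm of an operator. The constants $c,C>0$ may depend on $N$ and on auxiliary parameters that have been fixed. Unit squares are those of the grid $\bbZ^2$. The \emph{diameter} of a family of unit squares is the $\ell^\infty$ diameter of the set of their centers.

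\section{On the fermion determinant}\label{sec:det}

\subsection{The determinant as a Laplace transform}
We use the following result, in which $Q$ is the sine-Gordon field of \cite{BW} divided by $\sqrt\pi$.

\begin{theorem}[{\cite[Theorems 1.1--1.3]{BW}}]\label{th:BW}
Let $N=1$. There is a centered random distribution $Q$ on $\bbR^2$, with covariance $\Pi$, that has the following properties.
\begin{enumerate}
\item If $f\in C_c^\infty$ has zero integral, the law of $Q(f)$ is a limit of its laws under probability measures proportional to $\exp(z\int_{|x|\le L}\cos(2\pi Q))\dd\nu$. Here $z>0$, and $\nu$ is a centered Gaussian measure on smooth fields with covariance at most $(-\pi\Delta)^{-1}$.
\item If $k\ge3$ and $f_i=\curl A_i$ with $A_i\in C_c^\infty$, then $\kappa(Q(f_1),\ldots,Q(f_k))$ equals
\[
(-1)^{k+1}\sum_\sigma\int\tr\big[\slashed A_{\sigma(1)}(x_1)S(x_1-x_2)\cdots\slashed A_{\sigma(k)}(x_k)S(x_k-x_1)\big]\dd x\,,
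\]
where $\sigma$ runs over the permutations with $\sigma(1)=1$.
\end{enumerate}
\end{theorem}

In \cite{BW}, item (2) is stated for the limits of the regularized cumulants. Since these converge at all orders, their limits are the cumulants of the limit law. For general $N$ we let $Q$ be the sum of $N$ independent copies of this field. As $\Pi$ is bounded, $Q(f)$ is defined in $L^2(\bP)$ for every $f\in L^2$.

\begin{lemma}\label{th:laplace}
Let $f,f_1,f_2,\ldots$ have potentials $A,A_1,A_2,\ldots$. Then the variables $Q(f_i)$ have all moments, their joint cumulants of odd order vanish, and for $k\ge4$
\begin{equation}\label{eq:loop}
\kappa\big(Q(f_1),\ldots,Q(f_k)\big)=(-1)^{k+1}N\sum_\sigma\tr\big[K(A_{\sigma(1)})\cdots K(A_{\sigma(k)})\big]\,.
\end{equation}
Moreover $\bE\,e^{tQ(f)}=D(tf)$ for all $t\in\bbC$, and
\begin{equation}\label{eq:gauss}
\bE\,e^{Q(f)}\le\exp\big(N\Vert A\Vert_2^2/2\pi\big)\,.
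\end{equation}
\end{lemma}

\begin{proof}
We may take $N=1$. Suppose first that the potentials are in $C_c^\infty$. Then \eqref{eq:loop} is Theorem~\ref{th:BW}(2), and the odd cumulants vanish because the measures in Theorem~\ref{th:BW}(1) are even.

The bound \eqref{eq:gauss} is an inequality of Fr\"ohlich and Park \cite{FP}, whose proof is short. Let $\Gamma$ be the covariance of $\nu$, and let $\mathcal Z(h):=\int\exp(z\int\cos(2\pi(Q+h)))\dd\nu$. A Gaussian shift shows that the regularized expectation of $e^{Q(f)}$ is $e^{(f,\Gamma f)/2}\mathcal Z(\Gamma f)/\mathcal Z(0)$. Expand $\mathcal Z(h)$ in powers of $z$ and write each cosine as a sum of two exponentials. Every integrand is then a positive number independent of $h$, multiplied by a phase that equals $1$ for $h=0$. Hence $\mathcal Z(h)\le\mathcal Z(0)$. Since $(f,\Gamma f)\le\Vert A\Vert_2^2/\pi$, Fatou's lemma gives \eqref{eq:gauss}.

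For a general potential, let $\chi_R=\chi(\cdot/R)$ be a smooth cutoff. Then
\begin{equation}\label{eq:cutoff}
\Vert\curl(\chi_RA)-\chi_Rf\Vert_2\le\Vert\nabla\chi_R\Vert_4\Vert A\Vert_4\longrightarrow0\,.
\end{equation}
After mollification we obtain fields in $C_c^\infty$ that converge to $A$ in $L^4$, and in $L^2$ if $A\in L^2$, while their curls converge to $f$ in $L^2$. By \eqref{eq:KSS}, the cumulants of each order stay bounded along this sequence. So the convergence to $Q(f)$ holds in every $L^p(\bP)$, and all the statements above pass to the limit.

Finally, $\log\det_4(1+tK)=\sum_{k\ge4}(-1)^{k+1}t^k\tr K^k/k$ for small $t$. Hence the moment series of $Q(f)$ is the Taylor series of the entire function $D(tf)$.
\end{proof}

\subsection{Decay of the fermion loops}
Each dyadic square of side $h$ carries three orthonormal Haar functions $\psi$, with values $\pm1/h$ on its four quarters. Each of them has zero integral along every horizontal line or along every vertical line. Integrating along these lines gives a potential $A_\psi$, supported in the square, with $|A_\psi|\le1/2$.

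Let $\Delta$ be a unit square with center $z$, and let $v\in\{\pm e_1,\pm e_2\}$. Choose a smooth probability density $\rho_v$ on the unit circle, supported in $\{x\cdot v>0\}$. The field $\rho_v(x/|x|)x^\perp/|x|^2$ has curl $\delta_0$. Its convolution with $\mathbf 1_\Delta$ is therefore a potential $B_{\Delta,v}$ of $\mathbf 1_\Delta$. This potential is bounded by $C/(1+|x-z|)$ and is supported in $\{(x-z)\cdot v\ge-1/2\}$.

We call $f$ \emph{local in} $\Delta$ if it is a finite sum $c\mathbf 1_\Delta+\sum_\psi c_\psi\psi$ with the $\psi$ supported in $\Delta$. Such an $f$ has the four potentials $A_v:=cB_{\Delta,v}+\sum_\psi c_\psi A_\psi$. For fixed $\gep\in(0,1/2]$ we define the seminorm
\[
[f]:=\max_v\max_{\gep'\in\{0,\gep\}}\big\Vert M\big(e^{-\gep'v\cdot(x-z)}A_v\big)\big\Vert_4\,.
\]
By \eqref{eq:KSS} we have $[\mathbf 1_\Delta]\le C$.

\begin{lemma}\label{th:loop}
Let $4\le q\le k$. Suppose that $f_1,\ldots,f_q$ are local in unit squares that form a family of diameter $d$, and that $f_{q+1},\ldots,f_k$ have potentials bounded by $b$. Then
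\[
\big|\kappa\big(Q(f_1),\ldots,Q(f_k)\big)\big|\le N(k-1)!\,(1-\gep)^{-k}\,b^{k-q}\,e^{-\gep d}\prod_{i=1}^q[f_i]\,.
\]
\end{lemma}

\begin{proof}
We use exponential weights, as in \cite{CT}. Relabel so that the centers satisfy $(z_1-z_2)\cdot v=d$. In \eqref{eq:loop} choose the potential of direction $v$ for $f_1$ and the one of direction $-v$ for $f_2$, and call them $A_1$ and $A_2$.

Write one of the traces as an integral over the vertices of a loop. Replace $A_1$ by $e^{-\gep v\cdot(x-z_1)}A_1$ and $A_2$ by $e^{\gep v\cdot(x-z_2)}A_2$. On the arc that goes from $A_1$ to $A_2$, replace each propagator $S(x)$ by $e^{\gep v\cdot x}S(x)$. The weights telescope, so the trace is multiplied by $e^{\gep d}$. This is immediate for bounded fields with compact support. It follows in general by truncation, because the two weights are bounded on the supports of $A_1$ and $A_2$.

The new propagator is the kernel of
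\[
(\slashed\partial+1-\gep\slashed v)^{-1}=WU'W\,,\qquad U':=U\big(1-\gep M(v)U\big)^{-1}\,,
\]
and $\Vert U'\Vert\le(1-\gep)^{-1}$. We conclude by H\"older's inequality for traces. Four of the local factors are estimated in $\Vert\cdot\Vert_4$, and all other factors in operator norm, using \eqref{eq:KSS} and $\Vert\cdot\Vert\le\Vert\cdot\Vert_4$.
\end{proof}

\subsection{The zero-free region}
Let $\Vert f\Vert_*$ be the infimum of $\Vert A\Vert_\infty$ over the potentials of $f$. By \eqref{eq:KSS} and \eqref{eq:D},
\begin{equation}\label{eq:zerofree}
D(tf)\ne0\qquad\text{if }\ |t|\,\Vert f\Vert_*<1\,.
\end{equation}

\begin{lemma}\label{th:small}
Let $f$ be bounded, with compact support.
\begin{enumerate}
\item We have $\Vert f\Vert_*\le\Vert f\Vert_2/\sqrt{4\pi}$.
\item Let $\gep\in(0,1/2)$. If $f$ is constant on unit squares and $\Vert f\Vert_*<1-2\gep$, then $D(\pm f)\le\exp(C_\gep\Vert f\Vert_2^2)$.
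\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we follow the duality argument of \cite{BB}, keeping the sharp constant. The Coulomb potential $A$ of $f$ is continuous and vanishes at infinity. By the Hahn--Banach theorem, its uniform distance from $\{\nabla\omega:\omega\in C_c^\infty\}$ is the supremum of $\int A\cdot\dd\mu$ over divergence-free vector measures $\mu$ of total mass at most $1$. Such a measure has the form $\nabla^\perp u$. By the sharp Sobolev form of the isoperimetric inequality \cite{FF}, the additive constant in $u$ can be chosen so that $\Vert u\Vert_2\le1/\sqrt{4\pi}$. An integration by parts, justified by \eqref{eq:cutoff}, gives $|\int A\cdot\dd\mu|=|\int fu|$. This proves (1).

For (2), write $f=\sum_\Delta f_\Delta\mathbf 1_\Delta$. Stokes' formula gives $|f_\Delta|\le4$. For $k\ge 4$, expand four of the arguments of $\kappa_k(Q(f))$ and apply Lemma~\ref{th:loop} with $q=4$ and $b=1-2\gep$. Since
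\[
\sum_{\Delta_1,\ldots,\Delta_4}e^{-\gep d}\prod_{i=1}^4|f_{\Delta_i}|\le C_\gep\sum_\Delta f_\Delta^4\le16\,C_\gep\Vert f\Vert_2^2\,,
\]
we obtain $|\kappa_k(Q(f))|/k!\le C_\gep\big(\frac{1-2\gep}{1-\gep}\big)^k\Vert f\Vert_2^2$. Sum over $k$ and add the term $(f,\Pi f)/2\le C\Vert f\Vert_2^2$.
\end{proof}

\section{The electrostatic energy}\label{sec:energy}

\subsection{Removing the ultraviolet cutoff}
The next two lemmas are proved in Appendix~\ref{sec:app}. In both, $(\Delta_i)$ is a finite family of distinct dyadic squares of side $h$, with total area at most $\cA$.

\begin{lemma}\label{th:rough}
If $|A_i|\le\mathbf 1_{\Delta_i}$ and the $\xi_i$ are independent standard Gaussian variables, then $\bbE\Vert M(\sum_i\xi_iA_i)\Vert_4^4\le C\cA h$.
\end{lemma}

\begin{lemma}\label{th:scale}
Let $\psi_i$ be a Haar function of $\Delta_i$, let $g_i\in[0,1]$, and set $Y:=\sum_ig_i\big(Q(\psi_i)^2-\bE Q(\psi_i)^2\big)$. If $p\ge1$, $\cA\ge p^2$ and $h\le\sqrt p$, then
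\[
\Vert Y\Vert_p\le Cp^{3/4}(h\cA)^{1/2}\,.
\]
\end{lemma}

For a unit square $\Delta$, define $\xi_{\Delta,\eta}$ in the same way as $\xi_{\Lambda,\eta}$. Then
\[
\bbE\,Q(\xi_{\Delta,\eta})^2=Q(\mathbf 1_\Delta)^2+\sum_\psi Q(\psi)^2\,,
\]
where $\psi$ runs over the Haar functions in $\Delta$ of side larger than $\eta$. Let $X_{\Delta,\eta}$ be this variable minus its mean. By Lemma~\ref{th:scale} with $\cA=p^2$, it converges in every $L^p(\bP)$ as $\eta\to0$, and we call the limit $X_\Delta$. If $g$ has bounded support and is constant on unit squares, we set $X_g:=\sum_\Delta g(\Delta)X_\Delta$.

\subsection{Locality of the cumulants: proof of Proposition~\ref{th:exist}}

\begin{lemma}\label{th:local}
If $n\ge2$ and $\Delta_1,\ldots,\Delta_n$ is a family of unit squares of diameter $d$, then $|\kappa(X_{\Delta_1},\ldots,X_{\Delta_n})|\le(Cn)^{6n}e^{-d/2}$.
\end{lemma}

\begin{proof}
It suffices to prove the bound uniformly in $\eta$. Let $\xi_1,\ldots,\xi_n$ be independent, with $\xi_i$ distributed as $\xi_{\Delta_i,\eta}$. Give two legs to each index $i$, and let $i(l)$ be the index of the leg $l$. By multilinearity and the Leonov--Shiryaev formula \cite{LS},
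\begin{equation}\label{eq:LS}
\kappa(X_{\Delta_1,\eta},\ldots,X_{\Delta_n,\eta})=\sum_{\mathcal P}\bbE\prod_{B\in\mathcal P}\kappa\big(Q(\xi_{i(l)}):l\in B\big)\,.
\end{equation}
The sum is over the partitions of the $2n$ legs that connect all the indices. Here a class $B$ is a fermion loop and an index is a photon line. Only classes of even size contribute. Let $d_B$ be the diameter of the family of squares involved in $B$. By connectedness, $\sum_Bd_B\ge d$.

A class of size two involves distinct indices, because $n\ge2$, and it contributes $(\xi_i,\Pi\xi_j)$. By \eqref{eq:Pi}, $\Pi$ is a superposition of free covariances of mass at least $2$. So the Hilbert--Schmidt norm of $\mathbf 1_{\Delta_i}\Pi\mathbf 1_{\Delta_j}$ is at most $Ce^{-d_B}$. By Gaussian hypercontractivity, $\Vert(\xi_i,\Pi\xi_j)\Vert_n\le Cne^{-d_B}$.

For a class of size $k\ge4$ we use Lemma~\ref{th:loop} with $q=k$ and $\gep=1/2$. Applying Lemma~\ref{th:rough} at each scale gives $\Vert[\xi_i]\Vert_4\le C+C\sum_{j\ge0}2^{-j/4}$. Since $[\cdot]$ is a seminorm, it follows that $\Vert[\xi_i]\Vert_p\le C\sqrt p$ for all $p\geq1$ \cite[Ch.~3]{LT}. The factor of $B$ therefore has $L^n$ norm at most $(Cn^2)^ke^{-d_B/2}$.

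There are at most $(2n)^{2n}$ partitions, each with at most $n$ classes. H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:exist}]
By Lemma~\ref{th:laplace} and a Gaussian integration,
\[
Z_{\Lambda,\eta}(\lambda)=\bE\exp\Big(-\frac\lambda2\sum_{\Delta\subset\Lambda}\bbE\,Q(\xi_{\Delta,\eta})^2\Big)\,.
\]
The sum in the exponent is nonnegative and has all moments, which gives the first claim. For $n\ge2$, the derivative in \eqref{eq:an} tends to $(-1/2)^n\kappa_n(X_{\mathbf 1_\Lambda})$ as $\eta\to0$. The joint cumulants are translation invariant, and they are summable by Lemma~\ref{th:local}. Hence
\begin{equation}\label{eq:bulk}
a_n=\frac{(-1)^{n-1}}{2^n\,n!}\,\overline\kappa_n\,,\qquad\overline\kappa_n:=\sum_{\Delta_2,\ldots,\Delta_n}\kappa(X_{\Delta_1},\ldots,X_{\Delta_n})\,.\qedhere
\end{equation}
\end{proof}

By \eqref{eq:bulk} and Stirling's formula, Theorem~\ref{th:main} is equivalent to
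\begin{equation}\label{eq:goal}
\overline\kappa_n=\big((\alpha+o(1))\,n^2\big)^n\,,\qquad\text{with }\ \alpha:=\frac1{\pi e^2}\,.
\end{equation}

\section{Radial fields and the closest zeros}\label{sec:radial}

Fix a nonnegative $\varphi\in C_c^\infty((0,\infty))$, and set
\[
A_R(x):=\varphi(|x|/R)\,x^\perp/|x|\,,\qquad f_R:=\curl A_R\,.
\]
The quantity $\Vert f_R\Vert_2^2=2\pi\int_0^\infty((\rho\varphi)')^2\rho^{-1}\dd\rho$ does not depend on $R$. It equals $4\pi$ for the profile $\min(\rho,1/\rho)$. Given $\gep>0$, we can cut this profile off near $0$ and near $\infty$, smooth it, and multiply it by a constant slightly larger than $1$. This produces a $\varphi$ with
\begin{equation}\label{eq:profile}
\max\varphi>1\qquad\text{and}\qquad\Vert f_R\Vert_2^2\le4\pi(1+\gep)\,.
\end{equation}

\begin{proposition}\label{th:radial}
Let $P(x):=2\int_0^{|x|}\sqrt{(u^2-1)_+}\dd u$. For every real $t$,
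\[
\lim_{R\to\infty}\frac1{R^2}\log D(tf_R)=\Psi(t):=N\int_0^\infty P\big(t\varphi(\rho)\big)\,\rho\dd\rho\,.
\]
\end{proposition}

\begin{proof}
Since $D(tf_R)>0$ and $(f_R,\Pi f_R)=O(1)$, it suffices to study $\log|\det_4(1+tK(A_R))|$. Choose $\rho_0,\rho_1>0$ with $\supp\varphi\subset(2\rho_0,\rho_1)$, and set $s_i:=\rho_iR$.

\smallskip
\emph{Step 1: separation of variables.} The operator $K(A_R)$ commutes with the total angular momentum. So it is a direct sum of operators $K_j$, $j\in\bbZ+\frac12$, and $\det_4$ factorizes. In polar coordinates $(s,\phi)$, a spinor of angular momentum $j$ has the form $s^{-1/2}(u(s)e^{i(j-1/2)\phi},-v(s)e^{i(j+1/2)\phi})$. It is annihilated by $\slashed\partial+t\slashed A_R+1$ if and only if
\begin{equation}\label{eq:ode}
u'=qu+v\,,\qquad v'=u-qv\,,\qquad q(s):=\frac js-it\varphi(s/R)\,.
\end{equation}
Exchanging $u$ and $v$ changes $(j,t)$ into $(-j,-t)$. For real $t$ the factors $j$ and $-j$ are therefore complex conjugates, and we may assume $j>0$.

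Let $(u_t,v_t)$ be the solution that equals $\sqrt s\,(\mathrm I_{j-1/2},\mathrm I_{j+1/2})$ for $s\le2s_0$. The solution that decays at infinity is $\sqrt s\,(\mathrm K_{j-1/2},-\mathrm K_{j+1/2})$ for $s\ge s_1$. Here $\mathrm I$ and $\mathrm K$ are the modified Bessel functions. The Wronskian of these two solutions, divided by its value at $t=0$, is
\[
\cJ_j(t)=\frac{u_t(s_1)+\vartheta v_t(s_1)}{u_0(s_1)+\vartheta v_0(s_1)}\,,\qquad\vartheta:=\frac{\mathrm K_{j-1/2}(s_1)}{\mathrm K_{j+1/2}(s_1)}\in(0,1)\,.
\]
The nonzero eigenvalues of $K_j$ are those of the Green function of \eqref{eq:ode} at $t=0$, multiplied by the perturbation, acting on $[s_0,s_1]$. For such an operator the Jost--Pais formula \cite{GM,GLM} states that $\det_2(1+tK_j)=e^{c_jt}\cJ_j(t)$ for a constant $c_j$. Since $\det_4(1+tK_j)=1+O(t^4)$, we obtain
\begin{equation}\label{eq:JP}
\log\big|{\det}_4(1+tK_j)\big|=\log|\cJ_j(t)|-\Re\,T_j(t)\,,
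\end{equation}
where $T_j$ is the Taylor polynomial of degree three of $\log\cJ_j$ at $0$.

\smallskip
\emph{Step 2: large angular momenta.} Let $B$ be large, and let $\chi$ be the indicator of $\{|x|\le s_1\}$. On the subspace $|j|>BR$ we have $-\Delta\ge cB^2\chi$. By operator monotonicity of the square root, $W\chi W\le C/B$ there. Moreover $\Vert W\chi W\Vert_3^3\le CR^2$ by \cite[Th.~4.1]{Simon}. Since $A_R=\chi A_R\chi$, the restriction $K'$ of $K(A_R)$ to this subspace satisfies
\[
\Vert K'\Vert\le C/B\qquad\text{and}\qquad\Vert K'\Vert_4^4\le CR^2/B\,.
\]
For fixed $t$ and large $B$ it follows that $|\log\det_4(1+tK')|\le CR^2/B$.

\smallskip
\emph{Step 3: a priori bounds for $0<j\le BR$.} For bounded $t$ the coefficients of \eqref{eq:ode} are bounded on $[s_0,s_1]$. Normalize the solution by $u_t(s_0)=1$. Its norm then stays between $e^{-CR}$ and $e^{CR}$ on this interval. As $u_0,v_0>0$, we obtain $|\cJ_j(t)|\le e^{CR}$.

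For real $t$ we have
\[
(|u_t|^2-|v_t|^2)'=\frac{2j}s\,(|u_t|^2+|v_t|^2)\,,
\]
and $|u_t|>|v_t|$ at $s_0$. Hence $|u_t(s_1)|-|v_t(s_1)|\ge e^{-CR}$, which gives $|\cJ_j(t)|\ge e^{-CR}$.

By \eqref{eq:KSS}, $\cJ_j$ has no zero in $|t|<1/\max\varphi$. The Borel--Carath\'eodory inequality then shows that $R^{-1}\log\cJ_j$ is uniformly bounded on a smaller disk. So the coefficients of $T_j$ are $O(R)$. In conclusion, \eqref{eq:JP} is $O(R)$ uniformly in $0<j\le BR$.

\smallskip
\emph{Step 4: the limit for $j/R\to\mu>0$.} Let $t$ be real, or complex and so small that $\Re q\ge c>0$ on $[s_0,s_1]$. Set $\omega(q):=\sqrt{1+q^2}$, with the principal branch. Then $\Re\,\omega(q)\ge c$ on this interval. The ratio $\zeta=v_t/u_t$ solves $\zeta'=1-2q\zeta-\zeta^2$. Therefore $\delta:=\zeta+q-\omega(q)$ solves
\[
\delta'=-\big(2\omega(q)+\delta\big)\,\delta+O(1/R)\,.
\]
On $[s_0,2s_0]$ all the quantities are real, $\zeta\in(0,1)$, and $2\omega+\delta=\omega+q+\zeta\ge1$. Hence $\delta(2s_0)=O(1/R)$. Since $\Re\,\omega\ge c$, the bound $\delta=O(1/R)$ persists up to $s_1$.

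Now $u_t'/u_t=\omega(q)+\delta$. Also $1+\vartheta\zeta(s_1)$ is bounded away from $0$ and $\infty$, because $\omega(q)-q\in(0,1)$ at $s_1$. It follows that
\[
\frac1R\log|\cJ_j(t)|\longrightarrow\Re\int_0^\infty\Big[\omega\Big(\frac\mu\rho-it\varphi(\rho)\Big)-\omega\Big(\frac\mu\rho\Big)\Big]\dd\rho\,.
\]
This holds in a complex neighborhood of $t=0$, so by Step~3 the Taylor coefficients of $R^{-1}\log\cJ_j$ converge as well.

\smallskip
\emph{Step 5: summation.} We sum \eqref{eq:JP} over $|j|\le BR$ by dominated convergence, let $B\to\infty$, and substitute $\mu=\rho p$. The limit of $R^{-2}\log|\det_4(1+tK(A_R))|$ is then $\int_0^\infty\widetilde P(t\varphi(\rho))\rho\dd\rho$, with
\[
\widetilde P(x):=2\int_0^\infty\Big[\Re\,\omega(p-ix)-\omega(p)+\frac{x^2}2\omega''(p)\Big]\dd p\,.
\]
This function is even and vanishes at $0$. We have $\int_0^\infty\omega''=1$ and $\partial_x\Re\,\omega(p-ix)=\partial_p\Im\,\omega(p-ix)$. For $x>0$, the function $\Im\,\omega(p-ix)$ tends to $-x$ as $p\to\infty$, and to $-\sqrt{(x^2-1)_+}$ as $p\searrow0$. Thus $\widetilde P'(x)=2\sqrt{(x^2-1)_+}$, and $\widetilde P=P$.
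\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:zeros}]
By scaling we may take $m=1$. The infimum is at least $2\pi$, by \eqref{eq:zerofree} and Lemma~\ref{th:small}(1).

Conversely, choose $\varphi$ as in \eqref{eq:profile}. Suppose that $D(tf_R)$ has no zero in $|t|<1$ along a sequence $R\to\infty$. The functions $R^{-2}\log|D(tf_R)|$ are then harmonic in the unit disk. They vanish at $0$, and they are bounded above by \eqref{eq:gauss}. By Harnack's theorem a subsequence has a harmonic limit, so $\Psi$ is real analytic on $(-1,1)$. This is impossible, because $\Psi$ vanishes near $0$ and is positive near $1$. Hence the infimum is at most $2\pi(1+\gep)$.
\end{proof}

\section{Sharp estimates on moments and cumulants}\label{sec:sharp}

From now on $n\to\infty$. Let $r=r_n$ and $\ell=\ell_n$ be the smallest powers of $2$ such that
\[
r\ge n^{0.1}\qquad\text{and}\qquad\ell\ge n^{1.01}\,.
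\]
A \emph{block} is a dyadic square of side $\ell$. Let $\cG_n$ be the set of functions $g:\bbR^2\to[0,1]$ that have bounded support and are constant on dyadic squares of side $r$. Note that $\cG_n\subset\cG_j$ for $j\le n$.

We call $g\in\cG_n$ \emph{admissible} if it is supported in a square of side $n^{1.015}$. All the estimates below are uniform over admissible functions. A quantity is \emph{negligible} if it is $O((\alpha'n^2)^n)$ for some $\alpha'<\alpha$.

\subsection{The moments}

\begin{proposition}\label{th:moments}
For admissible $g$ we have $X_g=L_g+E_g$, where
\[
L_g\ge0\,,\qquad\Vert E_g\Vert_{2n}\le Cn^{1.83}\,,\qquad\Vert L_g\Vert_p\le(\alpha+o(1))\,p^2\ \text{ for }p\in\{n,2n\}\,.
\]
If $g=1$ on a block, then $\Vert L_g\Vert_n=(\alpha+o(1))\,n^2$.
\end{proposition}

\begin{proof}
Set $L_g:=\sum_\Delta g(\Delta)\,Q(\mathbf 1_\Delta/r)^2$, where $\Delta$ runs over the dyadic squares of side $r$ in $\supp g$. There are at most $n^{1.83}$ of them, so $\bE L_g\le Cn^{1.83}$. By Parseval's identity, $X_g-L_g+\bE L_g$ is a sum of variables $Y$ as in Lemma~\ref{th:scale}, three for each dyadic $h\le r$. That lemma, with $p=2n$ and $\cA=n^{2.03}$, bounds the $L^{2n}$ norm of this sum by $Cn^{1.815}$. This proves the bound on $E_g$.

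\smallskip
\emph{Upper bound.} Let $\xi:=\sum_\Delta\xi_\Delta\mathbf 1_\Delta/r$, with independent standard Gaussian coefficients. Then
\[
(2p-1)!!\ \bE L_g^p\le\bbE\,\bE\,Q(\xi)^{2p}\,.
\]
Cover $\supp g$ by four dyadic squares of side at most $2n^{1.015}$, and expand $\xi$ in the Haar bases of these squares. The expansion has $O(\log n)$ scales and polynomially many coefficients, each Gaussian with variance at most $1$. Use the potentials $A_\psi$ for the Haar functions, and the Coulomb potentials, which are uniformly bounded, for the four normalized indicators. This gives $\bbE\Vert\xi\Vert_*\le C(\log n)^{3/2}$.

By Lemma~\ref{th:small}(1), $\Vert\xi\Vert_*$ is a $(4\pi)^{-1/2}$-Lipschitz function of the coefficients. Fix a small $\gep>0$ and set $T:=(\Vert\xi\Vert_*+\gep\sqrt n)/(1-2\gep)$. Gaussian concentration \cite{LT} gives, for large $n$,
\[
\Vert T\Vert_{2p(1+\gep)}^2\le(1+O(\gep))\,\frac{2p}{4\pi e}\,.
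\]
Apply Lemma~\ref{th:small}(2) to $\xi/T$, and use $x^{2p}\le(2p)!\cosh x$. We find
\[
\bE\,Q(\xi)^{2p}\le(2p)!\,T^{2p}\exp\big(C_\gep\Vert\xi\Vert_2^2/n\big)\,.
\]
For every constant $C'$ we have $\bbE\exp(C'\Vert\xi\Vert_2^2/n)=\exp(O(n^{0.83}))$. H\"older's inequality and Stirling's formula now give
\[
\Vert L_g\Vert_p\le(1+O(\gep))\,\frac{(2p/e)^2}{4\pi}=(1+O(\gep))\,\alpha p^2\,.
\]

\smallskip
\emph{Lower bound.} Choose $\varphi$ as in \eqref{eq:profile}, and translate $f_R$ to the center of the block. The function $\Psi$ is $C^1$, and $y:=\Psi'(1)>0$. Consider the law tilted by $e^{Q(f_R)}/D(f_R)$. By Proposition~\ref{th:radial} and the exponential Chebyshev inequality, $Q(f_R)/R^2\to y$ in probability under this law. Since $D(f_R)\ge1$, it follows that
\[
\bP\big(Q(f_R)\ge(y-o(1))R^2\big)\ge\exp\big(-(y+o(1))R^2\big)\,.
\]
With $R=\sqrt{2n/y}$ we obtain $\Vert Q(f_R)\Vert_{2n}\ge(1-o(1))\,2n/e$.

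Let $\bar f$ be the average of $f_R$ on the dyadic squares of side $r$. It is supported in the block. The Haar expansion of $f_R-\bar f$ gives a potential of this difference with $L^2$ norm at most $Cr$. By \eqref{eq:gauss}, $\Vert Q(f_R-\bar f)\Vert_{2n}\le Cr\sqrt n=o(n)$. Finally $Q(\bar f)^2\le\Vert f_R\Vert_2^2\,L_g$ by the Cauchy--Schwarz inequality. Hence $\Vert L_g\Vert_n\ge(1-o(1))\,\alpha n^2/(1+\gep)$, and $\gep$ is arbitrary.
\end{proof}

\subsection{The cumulants}
Let $F(g)$ be the short range part of $\kappa_n(X_g)$:
\begin{equation}\label{eq:F}
F(g):=\sum_{\mathrm{diam}(\Delta_1,\ldots,\Delta_n)<\ell}\kappa(X_{\Delta_1},\ldots,X_{\Delta_n})\prod_{i=1}^ng(\Delta_i)\,.
\end{equation}
For large $n$ we have $\sum_{d\ge\ell}(2d+1)^{2n}(Cn)^{6n}e^{-d/2}\le1$. So Lemma~\ref{th:local} gives
\begin{equation}\label{eq:Fk}
|F(g)-\kappa_n(X_g)|\le|\supp g|\qquad\text{for }g\in\cG_n\,.
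\end{equation}
By the same lemma, for every $n\ge2$ there is a smallest finite $\gamma_n\geq0$ such that
\[
|\kappa_n(X_g)|\le|\supp g|\,(\gamma_nn^2)^n\qquad\text{for all }g\in\cG_n\,.
\]

\begin{proposition}\label{th:cumulants}
The following statements hold.
\begin{enumerate}
\item $\limsup_n\gamma_n\le\alpha$.
\item If $g$ is the indicator of a block, then $F(g)=((\alpha+o(1))\,n^2)^n$.
\item There is a negligible sequence $\nu_n>0$ such that, for large $n$,
\begin{equation}\label{eq:mono}
F(g')\ge\frac12\exp\big(-\tau n^{0.85}\big)\,|F(g)|-\nu_n
\end{equation}
whenever $g,g'$ are admissible, $\tau\in(0,1]$ and $g\le g'\le g+\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each family in \eqref{eq:F} is contained in a $2\times2$ square of blocks. By inclusion--exclusion, $F(g)=\sum_{\mathcal R}\pm F(g\mathbf 1_{\mathcal R})$. Here $\mathcal R$ runs over the rectangles of blocks of sizes $1\times1$ and $2\times2$, with the plus sign, and $1\times2$ and $2\times1$, with the minus sign. Together with \eqref{eq:Fk}, this gives for large $n$
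\begin{equation}\label{eq:reduce}
(\gamma_nn^2)^n\le C\ell^2+C\sup_{g\text{ admissible}}|\kappa_n(X_g)|\,.
\end{equation}

Let $g$ be admissible, and write $X=X_g$ and $\kappa_j=\kappa_j(X)$. We have $\kappa_1=0$ and
\begin{equation}\label{eq:kj}
|\kappa_j|/j!\le n^{2.03}\,(e\gamma_jj)^j\qquad\text{for }2\le j\le n\,.
\end{equation}
For an integer $J<n$ define
\[
k(z):=\sum_{j=2}^J\frac{\kappa_j}{j!}z^j\,,\qquad H(x):=n!\,[z^n]\,e^{zx-k(z)}\,,
\]
where $[z^n]$ extracts a coefficient. Comparing formal power series, we obtain
\begin{equation}\label{eq:appell}
\bE H(X)=\kappa_n+n!\sum_{q\ge2}\frac1{q!}\sum_{\substack{j_1+\cdots+j_q=n\\ j_1,\ldots,j_q>J}}\ \prod_{i=1}^q\frac{\kappa_{j_i}}{j_i!}\,.
\end{equation}

\smallskip
\emph{Step 1: $(\gamma_n)$ is bounded.} Take $J=\lfloor n/2\rfloor$, so that the sum in \eqref{eq:appell} is empty. Set $\Gamma:=\max(10,\gamma_2,\ldots,\gamma_{n-1})$ and $\rho:=3/(2e\Gamma n)$. For $|z|=\rho$, \eqref{eq:kj} gives
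\[
|k(z)|\le n^{2.03}\sum_{2\le j\le n/2}(3j/2n)^j\le Cn^{0.03}\,.
\]
We use Cauchy's estimate for the coefficients of $e^{-k}$, together with the bound $\Vert X\Vert_n\le n^2$ from Proposition~\ref{th:moments}. This yields
\[
|\kappa_n|\le n!\,\rho^{-n}\exp\big(Cn^{0.03}+\rho n^2\big)\le\Big(\big(\tfrac23e^{1/10}+o(1)\big)\,\Gamma n^2\Big)^n\,,
\]
where the $o(1)$ does not depend on $\Gamma$. Since $\frac23e^{1/10}<1$, \eqref{eq:reduce} gives $\gamma_n\le\Gamma$ for all $n$ beyond a fixed threshold. So the sequence is bounded.

\smallskip
\emph{Step 2: proof of (1) and (2).} Now take $J=\lfloor\delta n\rfloor$, with $\delta>0$ small and fixed. By Step~1 and \eqref{eq:kj}, for $|z|\le2/(\alpha n)$ we have
\[
k(z)=\kappa_2z^2/2+o(1)\qquad\text{and}\qquad|\kappa_2z^2|\le Cn^{0.03}\,.
\]
If $|x|\le\alpha n^2/2$, Cauchy's estimate on $|z|=2/(\alpha n)$ gives $|H(x)|\le(\alpha n^2/2)^ne^{o(n)}$, which is negligible. If $|x|\ge\alpha n^2/2$, we integrate over $z=(n/x)e^{i\phi}$:
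\begin{align*}
H(x)&=\frac{n!\,e^n}{n^n}\,\frac{x^n}{2\pi}\int_{-\pi}^\pi\exp\big(n(e^{i\phi}-1-i\phi)-k(z)\big)\dd\phi\\
&=(1+o(1))\,x^n\exp\Big(-\frac{\kappa_2n^2}{2x^2}\Big)\,.
\end{align*}
The second line is Laplace's method, which applies uniformly because $|k(z)-k(n/x)|\le Cn^{0.03}|\phi|+o(1)$. By Proposition~\ref{th:moments} we conclude that $|\bE H(X)|\le((\alpha+o(1))n^2)^n$.

Let $\gamma:=\limsup\gamma_n$. The sum in \eqref{eq:appell} has polynomially many terms, and in each of them $q\le1/\delta$ and $\delta n<j_i\le(1-\delta)n$. By \eqref{eq:kj},
\[
|\bE H(X)-\kappa_n|\le\big(((1-\delta)\gamma+o(1))\,n^2\big)^n\,.
\]
Then \eqref{eq:reduce} gives $\gamma\le\max(\alpha,(1-\delta)\gamma)$. This proves (1), and it shows that $\bE H(X)-\kappa_n$ is negligible.

On $\{X<0\}$ we have $|X|\le|E_g|$, so this event also gives a negligible contribution. Using \eqref{eq:Fk}, we arrive at
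\begin{equation}\label{eq:repr}
F(g)=(1+o(1))\,\bE\,h_g(X_g)+\text{a negligible term}\,,
\end{equation}
where
\[
h_g(x):=x^n\exp\Big(-\frac{\kappa_2(X_g)\,n^2}{2x^2}\Big)\mathbf 1_{x\ge\alpha n^2/2}\,.
\]
The exponential factor lies between $\exp(-Cn^{0.03})$ and $1$. So (2) follows from the last statement of Proposition~\ref{th:moments}.

\smallskip
\emph{Step 3: proof of (3).} Write $g'=g+\tau g''$, with $g''$ admissible. Then $X_{g'}\ge X_g+\tau E_{g''}$. The event $|E_{g''}|>n^{1.84}$ has probability at most $(Cn^{-0.01})^{2n}$. Since $\Vert X_g\Vert_{2n}\le Cn^2$, its contribution to $\bE h_g(X_g)$ is negligible. So is the contribution of the event $X_g<2\alpha n^2/3$.

Outside these two events we have $X_{g'}\ge(1-C\tau n^{-0.16})X_g\ge\alpha n^2/2$. The function $h_{g'}$ is nondecreasing, and $|\kappa_2(X_{g'})-\kappa_2(X_g)|\le C\tau n^{2.03}$ by Lemma~\ref{th:local}. Therefore
\[
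h_{g'}(X_{g'})\ge\exp(-C\tau n^{0.84})\,h_g(X_g)
\]
outside the two events. Taking expectations and using \eqref{eq:repr} gives \eqref{eq:mono}.
\end{proof}

\section{The infinite volume coefficients: the proof}\label{sec:bulk}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We have to prove \eqref{eq:goal}. The upper bound follows from $|\overline\kappa_n|\le(\gamma_nn^2)^n$ and Proposition~\ref{th:cumulants}(1).

For the lower bound we would like to place many copies of a block inside a square and fill the gaps by means of \eqref{eq:mono}. This works only if $\tau n^{0.85}$ is small. We therefore first raise the background from $0$ to almost $1$, in nine steps.

In this proof all functions are constant on blocks, and we index the blocks by $\bbZ^2$. The functional $F$ is translation invariant and homogeneous of degree $n$. When the value of $g$ on one block is modified, the change in $F(g)$ depends only on the values in the $3\times3$ neighborhood of that block.

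For $0\le i\le9$ set $\tau_i:=n^{-i/10}$. Let $V_i$ be the maximum of $|F(g)-F(g')|$ over the pairs that differ on one block only and take values in $[1-\tau_i,1]$ on its neighborhood. Comparing the indicator of a block with $0$, we get from Proposition~\ref{th:cumulants}(2) that
\begin{equation}\label{eq:V0}
V_0\ge\big((\alpha-o(1))\,n^2\big)^n\,.
\end{equation}

Set $b:=1000$ and $\tau_{10}:=0$, and let $B_j:=\{v\in\bbZ^2:|v|_\infty\le b+10-j\}$. Let $G_0:=0$. For $1\le j\le10$, let $G_j$ be equal to $1-\tau_j$ on $B_j$ and to $G_{j-1}$ elsewhere. For large $n$, all the functions used below are admissible.

For $j\le9$, pass from $G_{j-1}$ to $G_j$ one block at a time. The relevant neighborhoods carry values in $[1-\tau_{j-1},1-\tau_j]$. By homogeneity, each step changes $F$ by at most $(1-\tau_j)^nV_{j-1}$. Hence
\begin{equation}\label{eq:Ri}
|F(G_i)|\le R_i:=C\sum_{j=1}^ie^{-n\tau_j}\,V_{j-1}\qquad\text{for }i\le9\,.
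\end{equation}
By the definition of $V_i$, we can modify $G_i$ on the central $3\times3$ square, using values in $[1-\tau_i,1]$, and obtain a function $g_i$ with $|F(g_i)|\ge V_i/2$.

\smallskip
\emph{Step 1: raising the background.} We claim that, for large $n$,
\begin{equation}\label{eq:Vi}
V_{i+1}\ge\frac1{50}\exp\big(-\tau_in^{0.85}\big)\,V_i\qquad\text{for }0\le i\le8\,.
\end{equation}
Let $g'$ be equal to $1$ on the central $3\times3$ square and to $G_{i+1}$ elsewhere. Then $g_i\le g'\le g_i+\tau_i$ and $F(g')\le R_{i+1}+9V_{i+1}$. By \eqref{eq:mono},
\begin{equation}\label{eq:step}
9V_{i+1}+R_{i+1}+\nu_n\ge\frac14\exp\big(-\tau_in^{0.85}\big)\,V_i\,.
\end{equation}
Suppose that \eqref{eq:Vi} holds for the indices smaller than $i$. Then the $j$-th term of $R_{i+1}$, divided by the right-hand side of \eqref{eq:step}, is at most
\[
C\exp\big(-n\tau_j+2\tau_{j-1}n^{0.85}\big)=C\exp\big(-n^{1-j/10}(1-2n^{-0.05})\big)\longrightarrow0\,.
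\]
By \eqref{eq:V0}, $\nu_n$ is also of smaller order than that right-hand side. This proves \eqref{eq:Vi} by induction. The same estimates show that
\begin{equation}\label{eq:V9}
V_9\ge\big((\alpha-o(1))\,n^2\big)^n\qquad\text{and}\qquad R_9+\nu_n=o(V_9)\,.
\end{equation}

\smallskip
\emph{Step 2: area against perimeter.} By \eqref{eq:mono} with $g'=g$, we have $F(g_9)\ge-\nu_n$. So $F(g_9)\ge V_9/2$, and $F(g_9)-F(G_9)\ge V_9/3$ by \eqref{eq:Ri} and \eqref{eq:V9}.

Modify $G_9$ by placing a copy of the central pattern of $g_9$ around every $v\in(4\bbZ)^2$ with $|v|_\infty\le b-1$, and call the result $g$. There are at least $b^2/16$ copies. No family in \eqref{eq:F} meets two of them, so their effects add up:
\[
F(g)\ge F(G_9)+b^2V_9/48\,.
\]
We have $g\le G_{10}\le g+\tau_9$ and $\tau_9n^{0.85}\to0$. Hence \eqref{eq:mono} and \eqref{eq:V9} give, for large $n$,
\begin{equation}\label{eq:area}
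F(G_{10})-F(G_9)\ge b^2V_9/100\,.
\end{equation}

On the other hand, pass from $G_9$ to $G_{10}$ by raising the blocks of $B_{10}$ in lexicographic order. The $(2b-1)^2$ interior blocks all produce the same increment $I$, which does not depend on $b$. Each of the $8b$ boundary blocks produces an increment of modulus at most $V_9$. By \eqref{eq:area},
\[
(2b-1)^2\,I\ge(b^2/100-8b)\,V_9=2000\,V_9\,.
\]

To identify $I$, keep $n$ fixed and let $b\to\infty$ in the same telescoping sum. By \eqref{eq:F}, the leading term in $b$ gives $I=(1-(1-\tau_9)^n)\,\ell^2\,\overline\kappa_n^{\,<}$. Here $\overline\kappa_n^{\,<}$ is the sum in \eqref{eq:bulk} restricted to families of diameter less than $\ell$. As in \eqref{eq:Fk}, $|\overline\kappa_n-\overline\kappa_n^{\,<}|\le1$. Therefore
\[
\overline\kappa_n\ge c\,\ell^{-2}\,V_9-1\ge\big((\alpha-o(1))\,n^2\big)^n\,.
\]
This proves \eqref{eq:goal}, and with it Theorem~\ref{th:main}.
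\end{proof}

\appendix

\section{Gaussian estimates}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{th:rough}]
For $h\ge1$ the claim follows from \eqref{eq:KSS}. Let $h<1$. The operators $M_i:=M(A_i)$ are self-adjoint, so $|\tr(M_iM_j)^2|\le\tr M_i^2M_j^2$. By Wick's formula,
\[
\bbE\tr\Big(\sum_i\xi_iM_i\Big)^4\le3\sum_{i,j}\tr M_i^2M_j^2\,.
\]
The operator $W^2$ is the convolution with $w(x)=e^{-|x|}/(2\pi|x|)$. Let $w_h:=w\mathbf 1_{|x|\le2h}$. Writing the traces as integrals and using Young's inequality, we bound the last sum by
\[
2\cA\,(w_h*w*w_h*w)(0)\le2\cA\,\Vert w_h\Vert_{4/3}^2\,\Vert w\Vert_{4/3}^2\le C\cA h\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:scale}]
Set $f:=\sum_i\sqrt{g_i}\,\xi_i\psi_i$ and $A:=\sum_i\sqrt{g_i}\,\xi_iA_{\psi_i}$, with independent standard Gaussian variables $\xi_i$. Let $\mu:=\bbE(f,\Pi f)$. For real $t$ of either sign,
\begin{equation}\label{eq:HS}
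\bE\,e^{tY}=e^{-t\mu}\,\bbE\,D\big(\sqrt{2t}\,f\big)\,.
\end{equation}
There are at most $\cA/h^2$ squares, and by \eqref{eq:Pi}
\[
(f,\Pi f)\le C\Vert A\Vert_2^2\le Ch^2\sum_i\xi_i^2\,.
\]
In particular $\mu\le C\cA$. Choose $|t|=c_0p^{1/4}(h\cA)^{-1/2}$, with $c_0$ small. The hypotheses give $|t|h^2\le c_0$.

For a large constant $B$, let $\Omega$ be the event $t^2\Vert M(A)\Vert_4^4\le Bp$. We have $|\det_4(1+K)|\le\exp(C\Vert K\Vert_4^4)$ by \cite[Th.~9.2]{Simon}. So the contribution of $\Omega$ to \eqref{eq:HS} is at most
\[
e^{CBp}\,\bbE\exp\big(t((f,\Pi f)-\mu)\big)\le\exp\big(CBp+Ct^2h^2\cA\big)\le e^{C'Bp}\,.
\]

By Lemma~\ref{th:rough}, $t^2\,\bbE\Vert M(A)\Vert_4^4\le C\sqrt p$. By \eqref{eq:KSS}, $\Vert M(A)\Vert_4$ is a $C\sqrt h$-Lipschitz function of $(\xi_i)$. For large $B$, Gaussian concentration therefore gives
\[
\bbP(\Omega^c)\le\exp\Big(-\frac{c\sqrt{Bp}}{|t|h}\Big)\le\exp\big(-c\sqrt B\,|t|\cA\big)\,.
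\]
We also have $\bbE|D(\sqrt{2t}f)|^2\le\exp(C|t|\cA)$. This follows from \eqref{eq:gauss} if $t>0$, and from $|D|\le1$ if $t<0$. By the Cauchy--Schwarz inequality, the contribution of $\Omega^c$ to \eqref{eq:HS} is at most $1$ when $B$ is large enough.

We have shown that $\bE\,e^{|tY|}\le e^{Cp}$. Since $x^p\le(p/e)^pe^x$ for $x\ge0$, it follows that $\Vert Y\Vert_p\le Cp/|t|$, which is the claim.
\end{proof}

\end{document}
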